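\documentclass[leqno,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\setenumerate[0]{label=(\roman*)}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{corollary}[theorem]{\sc Corollary}
\newtheorem{proposition}[theorem]{\sc Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{\sc Definition}
\newtheorem{remark}[theorem]{\sc Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ee}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fR}{\mathfrak{R}}
\newcommand{\Res}{\operatorname{Res}}

\title{Determinants and the linear independence of\\ $p$-adic Hurwitz zeta values}
\author{Claude}
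\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $m$ be even and let $q$ be a power of a prime $p$. Kawashima and Po\"els proved that $1,\zeta_p(3,1/q),\zeta_p(5,1/q),\dots,\zeta_p(m-1,1/q)$ are linearly independent over $\Q$ when $q$ exceeds an explicit bound of size $m^{(1+o(1))m}$. We lower this bound to $m^{(1/2+o(1))m}$. For $m=6$ our criterion covers every prime power $q\geq4$. We then show, with no hypothesis on the size of $q$, that the conclusion fails for at most $3000^{(m+1)/2}$ prime powers. More generally, any $M$ prescribed values of weight at most $m$ are linearly independent together with $1$ at all but $(1000m/M)^{M+1}$ points of $(0,1)$ with prime-power denominator, all primes being counted together.
\end{abstract}

\textit{Key words and phrases}: $p$-adic Hurwitz zeta function, linear independence, Hankel determinant.

\textit{MSC 2020}: 11J72 (primary), 11J61 (secondary).

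\section{Introduction}

The Diophantine theory of real zeta values has changed quickly in recent months. Fauzan \cite{Fau} proved the irrationality of $\zeta(5)$ by estimating a Hankel determinant prime by prime, and Lai \cite{Lai} adapted this method to show that $1,\zeta(3),\zeta(4)$ are linearly independent. Even the algebraic independence of the odd zeta values has since been announced by OpenAI (see \cite{X} for the statement).

We know of no comparable result for $p$-adic values. Sprang \cite{Sp} obtained an analogue of the Ball--Rivoal theorem. Calegari \cite{Cal} proved that $\zeta_2(3)$ and $\zeta_3(3)$ are irrational. The value $\zeta_2(5)$ was treated in \cite{CDT2,LSZ}, and Kilani applied Fauzan's method to $\zeta_2(7)$ and $\zeta_3(5)$ (see the introduction of \cite{Lai}).

For the $p$-adic Hurwitz zeta function $\zeta_p(s,x)$, Pad\'e approximation leads to irrationality and linear independence results when $|x|_p$ is large. This approach was developed by Beukers \cite{B}, Bel \cite{Bel}, and Kawashima and Po\"els \cite{KP1,KP2}. Given a prime power $q=p^r$, put
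\[
\mu(q)=q\,p^{1/(p-1)}.
\]
The main theorem of \cite{KP2} gives the two conclusions of Theorem~\ref{main} below under the hypothesis $f(m)<2\log\mu(q)$, where $f$ is an explicit function with $f(m)\sim2m\log m$.

\medskip
\noindent{\bf Our motivation.} One expects $1,\zeta_p(3,1/q),\zeta_p(5,1/q),\dots$ to be linearly independent for every prime power $q\geq3$. For $q=4$ and $q=3$, the independence of the first three of these numbers is the problem, posed in \cite{KP2}, of the independence of $1,\zeta_p(3),\zeta_p(5)$ for $p=2$ and $p=3$. We approach the expected statement from two sides: we weaken the hypothesis on $q$, and we bound the number of $q$ for which the conclusion can fail.

\subsection{Main results}

Let $\gamma$ be Euler's constant. For even $m\geq6$ set
\[
g(m)=\frac{(m-4)^2}{2m}\log\frac{m-4}4+\frac m2\log\frac m4+\gamma(m-4)+\frac{m+1}4+\frac5{8m},
\]
and for odd $m\geq5$ set
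\[
g(m)=\frac{(m-4)^2}{4m}\log\frac{m-4}2+\frac{(m-2)^2}{2m}\log\frac{m-2}2+\frac m4\log\frac m2+\gamma(m-4)-\frac{2m-13}4+\frac3{2m}.
\]
In both cases $g(m)\sim m\log m$.

\begin{theorem}\label{main}
Let $q\geq3$ be a power of a prime $p$ and let $m\geq5$ be an integer with
\[
g(m)<2\log\mu(q).
\]
\begin{enumerate}
\item For even $m$, the numbers $1,\zeta_p(3,1/q),\zeta_p(5,1/q),\dots,\zeta_p(m-1,1/q)$ are linearly independent over $\Q$.
\item For odd $m$ and odd $p$, the numbers
\[
1,\qquad\zeta_p\big(s,\tfrac1q+\tfrac12\big)-\zeta_p\big(s,\tfrac1q\big)\quad(s=2,4,\dots,m-1)
\]
are linearly independent over $\Q$.
\end{enumerate}
\end{theorem}

The table gives $g(m)$, rounded up, and the resulting range of primes when $q=p$.
\[
\begin{array}{|c|c|c|c|c|c|c|c|c|}\hline
m&5&6&7&8&9&10&11&12\\\hline
g(m)&3.11&4.00&5.66&7.41&9.24&11.59&13.55&16.36\\\hline
\text{here: }p\geq&3&5&17&37&97&331&877&3571\\\hline
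\text{\cite{KP2}: }p\geq&431&89&10^5&7\cdot10^5&9\cdot10^7&5\cdot10^8&9\cdot10^{10}&6\cdot10^{11}\\\hline
\end{array}
\]

\begin{corollary}\label{small}
Let $q$ be a power of a prime $p$.
\begin{enumerate}
\item If $q\geq4$, then $1,\zeta_p(3,1/q),\zeta_p(5,1/q)$ are linearly independent over $\Q$. In particular, so are $1,\zeta_2(3),\zeta_2(5)$.
\item If $q\neq2,4$, then the conclusion of Theorem~\ref{main}~(ii) holds for $m=5$.
\end{enumerate}
\end{corollary}

Our second theorem involves the Laurent series $Z_s^+$ and $Z_s^-$ of Section~\ref{notation}. They have rational coefficients which do not depend on $p$, and they satisfy
\begin{equation}\label{link}
Z_s^+(x)=\omega(x)^{1-s}\zeta_p(s,x),\qquad Z_s^-(x)=2^{-s}\Big(Z_s^+\big(\tfrac x2\big)-Z_s^+\big(\tfrac{x+1}2\big)\Big),
\end{equation}
where $\omega$ is the Teichm\"uller character. If the denominator of $x$ is a power of $p$, we evaluate them in $\Q_p$.

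\begin{theorem}\label{count}
Let $\cS$ be a set of $M\geq1$ pairs $(s,\ee)$ with $2\leq s\leq m$ and $\ee=\pm$. Among all rational numbers $x\in(0,1)$ whose denominator is a power of some prime, there are at most
\[
\Big(\frac{1000\,m}{M}\Big)^{M+1}
\]
for which $1$ and the numbers $Z_s^\ee(x)$, $(s,\ee)\in\cS$, are linearly dependent over $\Q$.
\end{theorem}

\begin{corollary}\label{almost}
\leavevmode
\begin{enumerate}
\item For each $m\geq3$, the conclusion of Theorem~\ref{main} fails for at most $3000^{(m+1)/2}$ prime powers $q$. Hence, for large $X$ and all but $X^{1/2}$ primes $q=p\leq X$, it holds for every $m\leq\frac19\log X$.
\item Fix $M\geq1$ and put $\delta=1/(2M+2)$. For all but $O_M(X^{1-\delta})$ primes $p\leq X$, any $M$ of the numbers $\zeta_p(s,1/p)$ with $2\leq s\leq X^\delta$ are linearly independent together with $1$.
\end{enumerate}
\end{corollary}

For comparison, the criteria of \cite{KP1,KP2} and Theorem~\ref{main} only reach weights of order $\log p/\log\log p$.

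\begin{remark}
We do not prove the expected statement in full. In particular, $3\log3<g(6)$, so our criterion misses $q=3$ for $m=6$ and does not settle the case $p=3$ of the problem of \cite{KP2}. Theorem~\ref{count} does not identify the possible exceptions.

The value $q=4$ must be excluded from the assertions (ii), here as well as in \cite[Theorem~1.1]{KP2}, because $\zeta_2(s,3/4)=\zeta_2(s,1/4)$.
\end{remark}

\noindent{\bf Our strategy.} We do not approximate all the zeta values simultaneously. We assume a linear relation and work with the single Laurent series that it defines. For Theorem~\ref{main} the steps are the following.
\begin{itemize}
\item We attach rational Hankel determinants to the relation and show that they do not vanish too often (Section~\ref{construction}). We use the umbral transform and the symmetry $z\mapsto1-z$, as in \cite{KP2}.
\item We estimate these determinants at every place (Section~\ref{estimates}). The archimedean bound comes from Wilson polynomials. At large primes, the symmetry yields a congruence which removes many denominators.
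\item We apply the product formula (Section~\ref{proofmain}).
\end{itemize}
For Theorem~\ref{count}, we put the relations at many points into one determinant (Section~\ref{exceptions}). Each relation removes the powers of its own prime from the denominators. The determinant is then too small at the \emph{real} place, because the points are crowded into $(0,1)$.

\begin{remark}[{\bf Relation to earlier work}]
Hankel determinants were used in irrationality proofs by Zudilin \cite{Z}. Estimating them one residue class at a time is Fauzan's idea \cite{Fau}, and Lai \cite{Lai} builds them from an assumed linear relation. A non-vanishing argument based on a difference equation, like ours, is given for measures on $\R$ by Fischler, Lai, Sprang and Zudilin \cite[Section~5]{FLSZ}. Section~\ref{exceptions} compares the size and the denominator of a determinant of Taylor coefficients, a principle that also underlies the holonomy bounds of \cite{CDT1,CDT2}.
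\end{remark}

\section{Notation}\label{notation}

The letter $\ell$ always denotes a prime and $v_\ell$ the $\ell$-adic valuation. We write $y_+=\max(y,0)$ and $H_N=1+\frac12+\dots+\frac1N$. We identify a sign $\ee=\pm$ with $\pm1$.

\subsection{The Laurent series $Z_s^\pm$}

For $s\geq2$ define
\[
E_s^\ee(w)=\frac{w^{s-1}}{(s-1)!\,(1-\ee e^{-w})}=\sum_{k\geq0}f^\ee_{s,k}\frac{w^k}{k!},\qquad Z_s^\ee(z)=\sum_{k\geq0}\frac{f^\ee_{s,k}}{z^{k+1}}.
\]
The shift $z\mapsto z+1$ corresponds to multiplication by $e^{-w}$. So $Z_s^\ee$ is the unique element of $z^{-1}\Q[[1/z]]$ with
\begin{equation}\label{shift}
Z_s^\ee(z)-\ee Z_s^\ee(z+1)=z^{-s}.
\end{equation}
By uniqueness we have, for every $N\geq1$,
\begin{equation}\label{sym}
Z_s^\ee(1-z)=\ee(-1)^{s-1}Z_s^\ee(z),\qquad Z_s^\ee(z)=N^{-s}\sum_{a=0}^{N-1}\ee^aZ_s^{\ee^N}\Big(\frac{z+a}N\Big).
\end{equation}
In terms of Bernoulli polynomials,
\begin{equation}\label{moments}
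f^+_{s,k}=\frac1{s-1}\binom k{s-2}B_{k-s+2}(1),\qquad\text{while}\qquad f^-_{s,k}\in\Z[1/2].
\end{equation}
The first formula in \eqref{link} is the usual expansion of $\zeta_p(s,x)$, valid for $|x|_p\geq\max(p,3)$; see \cite[Section~11.2]{C}. The second is \eqref{sym} with $N=2$.

\subsection{The umbral transform}

Let $F(z)=\sum_kf_kz^{-k-1}$ be a $\Z$-linear combination of the series $Z_s^\pm$ with $s\leq S$. Its umbral transform is the linear form $\varphi=\varphi_F$ on polynomials given by $\varphi(t^k)=f_k$.

Fix a prime $\ell$ and an integer $L\geq1$. For $a\in\Z$ and $\phi\in\Q_\ell(t)$, let $v_{\ell,a}(\phi)$ be the Gauss valuation of $\phi(a+\ell^LT)$. Thus $v_{\ell,a}(t-y)=\min\{L,v_\ell(a-y)\}$.

\begin{lemma}\label{poly}
There is a constant $c\geq0$, depending only on $S$, such that every $\phi\in\Q_\ell[t]$ with $v_{\ell,a}(\phi)\geq b$ for all $a$ satisfies
\[
v_\ell(\varphi(\phi))\geq b-(S-1)L-c.
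\]
If $\ell>S$, $L=1$, $\phi\in\Z_\ell[t]$ and $b\leq\ell-2$, we may take $c=0$.
\end{lemma}

\begin{proof}
With $N=\ell^L$, the second identity of \eqref{sym} reads
\[
\varphi_{Z_s^\ee}(\phi)=N^{1-s}\sum_{a=0}^{N-1}\ee^a\varphi_{Z_s^{\ee^N}}\big(\phi(NT-a)\big).
\]
We have $\ee^N=1$ if $\ell=2$. So, by \eqref{moments} and the von Staudt--Clausen theorem, the moments $f_{s,k}^{\ee^N}$ have valuation at least $-c$. This gives the first assertion.

If $\ell>S$, these moments have valuation at least $-1$ and are $\ell$-integral for $k<\ell-1$. For $k\geq\ell-1$, the additional hypotheses imply that the coefficient of $T^k$ in $\phi(\ell T-a)$ has valuation at least $k\geq b+1$.
\end{proof}

In particular the $f_k$ are $p$-adically bounded. Hence $F(y)$ converges for $|y|_p>1$, and \eqref{shift} and \eqref{sym} hold for the values. We extend $\varphi$ termwise to power series whose coefficients tend to $0$ in $\Q_p$. Then
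\begin{equation}\label{pole}
\varphi\Big(\frac1{y-t}\Big)=F(y)\qquad(|y|_p>1).
\end{equation}

\section{Construction of the Hankel determinants}\label{construction}

Fix $m\geq5$, put $\ee=(-1)^m$, and let $S_m$ be the set of $s\in\{2,\dots,m-1\}$ with $s\equiv m-1\pmod2$. Fix $x\in(0,1)$ with denominator $q=p^r\geq3$. In this section and the next, we assume that there are integers $c_s$, not all zero, such that
\begin{equation}\label{hyp}
F(x)\in\Z,\qquad\text{where }F=\sum_{s\in S_m}c_sZ_s^\ee.
\end{equation}
Put $R(z)=\sum_sc_sz^{-s}$. Then
\begin{equation}\label{feq}
F(z)-\ee F(z+1)=R(z),\qquad F(1-z)=F(z),\qquad R(-z)=-\ee R(z).
\end{equation}
So $F$ takes rational values on $\pm x+\Z$. Given $n\geq1$, write
\[
u=t(t-1),\qquad y_k=x+k,\qquad u_k=y_k(y_k-1),\qquad D(u)=\prod_{-n\leq k<n}(u-u_k).
\]
As a polynomial in $t$, $D$ has the $4n$ distinct roots $y_k$ and $1-y_k$, which we call the \emph{poles}.

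\begin{definition}
For $\Phi\in D^{-1}\Q[u]$ and $h\geq1$, set
\[
\cL(\Phi)=\tfrac12\varphi_F\big((2t-1)\Phi(t(t-1))\big),\qquad\Delta_h=\det\Big(\cL\big(u^{i+j}/D\big)\Big)_{0\leq i,j<h}.
\]
We also set $\Delta_0=1$.
\end{definition}

With $U=z(z-1)$ we have $\frac{2t-1}{U-u}=\frac1{z-t}+\frac1{1-z-t}$. Together with \eqref{pole} and \eqref{feq}, this gives
\begin{equation}\label{L}
F(z)=\sum_{j\geq0}\frac{\cL(u^j)}{U^{j+1}},\qquad\cL\Big(\frac1{u_k-u}\Big)=F(y_k).
\end{equation}
Therefore $\cL$ takes rational values, and $\Delta_h\in\Q$.

\begin{proposition}\label{nonzero}
If $\Delta_d\neq0$, then $\Delta_h\neq0$ for some $h$ with $d<h\leq d+1+m/2$.
\end{proposition}

\begin{proof}
There is a monic $P$ of degree $d$ with $\cL(Pu^j/D)=0$ for $j<d$. Suppose that these equalities hold for all $j<e$. We first show that $e\leq d+m/2$.

Expand $P/D$ in partial fractions. By \eqref{L} we have $\cL\big(\frac1{(u-u_k)(U-u)}\big)=\frac{F(z)-F(y_k)}{U-u_k}$, and so
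\[
\fR(z):=D(U)\sum_{j\geq e}\frac{\cL(Pu^j/D)}{U^{j+1}}=\widetilde P(z)F(z)-Q(z).
\]
Here $\widetilde P(z)=P(z(z-1))$, and $Q$ is a polynomial with $Q(y)=\widetilde P(y)F(y)$ at every pole $y$. Consider
\begin{align*}
W(z)&=z^m\big(\widetilde P(z+1)\fR(z)-\ee\widetilde P(z)\fR(z+1)\big)\\
&=z^m\big(\widetilde P(z)\widetilde P(z+1)R(z)-\widetilde P(z+1)Q(z)+\ee\widetilde P(z)Q(z+1)\big).
\end{align*}
The second expression shows that $W$ is a polynomial which vanishes at the $4n-2$ poles $y$ such that $y+1$ is a pole. The first shows that $\deg W\leq m+2d+4n-2e-2$.

If $W=0$, then $G=Q/\widetilde P$ satisfies $G(z)-\ee G(z+1)=R(z)$. So $G$ is singular at some integer. If $a$ and $a'$ are the least and the greatest such integers, then $R$ is singular at both $a-1$ and $a'$, which is false. Thus $W\neq0$, and counting its zeros gives $e\leq d+m/2$.

Now take $e$ maximal. In the basis $1,\dots,u^{d-1},P,Pu,\dots,Pu^{e-d}$, the bilinear form $\cL(P_1P_2/D)$ is block diagonal. The first block has determinant $\Delta_d$. The second is anti-triangular, with $\cL(Pu^e/D)\neq0$ on its antidiagonal. Hence $\Delta_{e+1}\neq0$.
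\end{proof}

\section{Estimates}\label{estimates}

We keep the notation of Section~\ref{construction} and put
\[
\eta=m/2,\qquad A=2\eta(\eta-2).
\]
By Proposition~\ref{nonzero}, for each $n$ we may choose $h$ with $\eta n\leq h\leq\eta n+m$ and $\Delta:=\Delta_h\neq0$. We estimate $\Delta$ as $n\to\infty$. Implicit constants may depend on $x$, $m$ and $F$.

\subsection{Archimedean absolute value}

\begin{proposition}\label{arch}
We have $\log|\Delta|\leq An^2\log n+\alpha n^2+o(n^2)$, where
\[
\alpha=-3\eta(\eta-2)+\begin{cases}
(\eta-2)^2\log\frac{\eta-2}2+\eta^2\log\frac\eta2&\text{if }\ee=1,\\[3pt]
\frac{(\eta-2)^2}2\log(\eta-2)+(\eta-1)^2\log(\eta-1)+\frac{\eta^2}2\log\eta+\frac3{16}&\text{if }\ee=-1.
\end{cases}
\]
\end{proposition}

We use Wilson's orthogonality relation \cite{W}. Given $a_1,\dots,a_4>0$ with sum $\sigma>1$, there are real monic polynomials $W_j$ of degree $j$ such that
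\begin{equation}\label{wilson}
\frac1{2\pi}\int_0^\infty\left|\frac{\prod_\nu\Gamma(a_\nu+iy)}{\Gamma(2iy)}\right|^2W_j(y^2)^2\,dy=\frac{j!\,\Gamma(j+\sigma-1)\prod_{\nu<\nu'}\Gamma(j+a_\nu+a_{\nu'})}{\Gamma(2j+\sigma-1)\,\Gamma(2j+\sigma)}.
\end{equation}

\begin{proof}
We write $\lesssim$ for an inequality up to a factor $n^{O(1)}$. Put $\lambda=2$ if $\ee=1$ and $\lambda=1$ if $\ee=-1$.

The series $\varphi(e^{(t-1/2)w})=e^{-w/2}\sum_sc_sE_s^\ee(w)$ is an odd polynomial in $w$ times
\[
\frac{w/2}{\sinh(w/2)}=\int_\R\frac{\pi e^{iwy}}{2\cosh^2\pi y}\,dy\quad(\ee=1),\qquad\frac1{\cosh(w/2)}=\int_\R\frac{e^{iwy}}{\cosh\pi y}\,dy\quad(\ee=-1).
\]
So $\varphi(\phi)=\int_\R\phi(\frac12+iy)\varpi(y)\,dy$ for polynomials $\phi$, where $\varpi$ is a combination of odd-order derivatives of $\cosh^{-\lambda}(\pi y)$. For $y>0$ we get $|y\varpi(y)|\ll\rho(y):=y\min(1,y)e^{-\lambda\pi y}$.

On this line $u=-\frac14-y^2$ and $|u-u_k|\geq1/(4q^2)$. By \eqref{feq}, the rational numbers $F(y_k)$ are bounded in $\R$. Partial fractions and the Cauchy--Schwarz inequality now give $|\cL(P_1P_2/D)|\ll\|P_1\|\,\|P_2\|$, where
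\[
\|P\|^2=\int_0^\infty\frac{|P(u)|^2}{|D(u)|}\rho(y)\,dy+\sum_k\frac{|P(u_k)|^2}{|D'(u_k)|}.
\]
Let $N_j$ be the minimum of $\|DP\|^2$ over the real monic $P$ of degree $j$, attained at $P_j$. We compute $\Delta$ in the basis formed by the $D/(u-u_k)$ and the $DP_j$ with $j<h-2n$. The square of the determinant of this basis is $\prod_k|D'(u_k)|$. Moreover $\|D/(u-u_k)\|^2\ll|D'(u_k)|+N_0$. Hence
\begin{equation}\label{hadamard}
|\Delta|\leq e^{O(n\log n)}\prod_k\Big(1+\frac{N_0}{|D'(u_k)|}\Big)\prod_{j<h-2n}N_j.
\end{equation}

To bound $N_j$, note that
\[
|D(u)|\leq\prod_{k=1}^n\big(y^2+(k+\tfrac12)^2\big)^2\ll|\Gamma(n+\tfrac32+iy)|^4e^{2\pi y},\qquad y\min(1,y)e^{2\pi y}\ll|\Gamma(2iy)|^{-2}.
\]
If $\ee=1$, we also use $e^{-2\pi y}\ll|\Gamma(\frac12+iy)|^4$. Formula \eqref{wilson} with parameters $n+\frac32,n+\frac32,\frac12,\frac12$ gives
\[
N_j\lesssim\frac{j!^2(j+n)!^4(j+2n)!^2}{(2j+2n)!^2}\lesssim16^{-j-n}j!^2(j+2n)!^2.
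\]
If $\ee=-1$, we substitute $y=2y'$ and apply the duplication formula. Formula \eqref{wilson} with parameters $a,a,a+\frac12,a+\frac12$, where $a=\frac n2+\frac34$, gives
\[
N_j\lesssim16^{j+n}\frac{j!\,(j+n)!^6(j+2n)!}{(2j+2n)!^2}\lesssim j!\,(j+n)!^2(j+2n)!.
\]

Since $u_k-u_{k'}=(k-k')(2x-1+k+k')$, we have
\[
|D'(u_k)|\gtrsim\big((n+k)!\,(n-k)!\big)^2\gtrsim n!^4e^{2k^2/n}.
\]
For $\ee=1$ we have $N_0\lesssim n!^4$, so the first product in \eqref{hadamard} is $e^{o(n^2)}$. For $\ee=-1$ we have $N_0\lesssim4^nn!^4$. Up to $o(n^2)$, the logarithm of that product is then at most
\[
n^2\int_\R(2\log2-2\xi^2)_+\,d\xi=\tfrac83(\log2)^{3/2}n^2\leq\big(2\log2+\tfrac3{16}\big)n^2.
\]
Finally, put $G(\xi)=\frac12\xi^2\log\xi-\frac34\xi^2$. For $i=0,1,2$, Stirling's formula gives
\[
\sum_{j<h-2n}\log(j+in)!=\frac{(\eta-2+i)^2-i^2}2\,n^2\log n+\big(G(\eta-2+i)-G(i)\big)n^2+o(n^2).
\]
Inserting these estimates in \eqref{hadamard} proves the proposition.
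\end{proof}

\subsection{The primes $\ell\leq n$}

\begin{proposition}\label{smallprimes}
We have
\[
\sum_{\ell\leq n}v_\ell(\Delta)\log\ell\geq An^2(\log n-\gamma)+\Big(2m\log\mu(q)-(m-1)\eta-\frac1{16}\Big)n^2+o(n^2).
\]
\end{proposition}

\begin{lemma}\label{rational}
Let $\ell\neq p$ and $\ell^{L+1}>4qn$. Let $\phi=P(t)/D$ with $P\in\Z[t]$, and suppose that $v_{\ell,a}(\phi)\geq b$ for all $a$. Then
\[
v_\ell(\varphi(\phi))\geq b-(m-2)L-c.
\]
We may take $c=0$ if $\ell>m$, $L=1$ and $b\leq\ell-2$.
\end{lemma}

\begin{proof}
The poles and their non-zero differences lie in $\Z_\ell$ and have valuation at most $L$. Let $y$ be a pole and take $a\equiv y\pmod{\ell^L}$. Then $v_\ell(P(y))\geq v_{\ell,a}(P)$, and $v_\ell(y-y')=v_{\ell,a}(t-y')$ for every other pole $y'$. Hence $v_\ell(\Res_y\phi)\geq b+L$. By \eqref{feq} we have $v_\ell(F(y))\geq-(m-1)L$, so the polar terms of $\phi$ satisfy the required bound.

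These terms also have $v_{\ell,a}\geq b$ for every $a$. The same is therefore true of the polynomial part of $\phi$, which lies in $\Z_\ell[t]$. We apply Lemma~\ref{poly} to it with $S=m-1$.
\end{proof}

\begin{proof}[{\bf Proof of Proposition~\ref{smallprimes}}]
We may replace the basis $(u^j)$ by any monic polynomials $P_j$ of degree $j$.

\smallskip
\emph{The primes $\ell\leq n^{2/3}$.} Take $L=\lfloor\log(4qn)/\log\ell\rfloor$ and
\[
P_j=\prod_{0\leq i<j}\big(u-i(i+1)\big)=\prod_{-j<i\leq j}(t-i).
\]
For $y\in\Z_\ell$ and $J=O(n)$, counting multiples of $\ell,\dots,\ell^L$ gives
\[
v_{\ell,a}\Big(\prod_{0\leq i<J}(t-y-i)\Big)=\frac J{\ell-1}+O(\log n).
\]
For $\ell\neq p$, Lemma~\ref{rational} then yields $v_\ell(\cL(P_iP_j/D))\geq\frac{2i+2j-4n}{\ell-1}-O(\log n)$. Therefore
\[
v_\ell(\Delta)\geq\frac{An^2}{\ell-1}-O(n\log n).
\]
For $\ell=p$ we have $1/D\in q^{4n}\Z_p[[qt]]$. Applying Lemma~\ref{poly} termwise, we find $v_p(\cL(P_iP_j/D))\geq4nr+\frac{2i+2j}{p-1}-O(\log n)$. So the bound for $v_p(\Delta)$ contains the additional term $4nh(r+\frac1{p-1})$, which contributes $2mn^2\log\mu(q)+O(n)$ to the sum.

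\smallskip
\emph{The primes $n^{2/3}<\ell\leq n$.} Take $L=1$. Let $a$ run through representatives of the $\ell'=(\ell+1)/2$ orbits of $a\mapsto1-a$ on $\Z/\ell\Z$. Let $\pi_a=v_{\ell,a}(D)=v_{\ell,1-a}(D)$ be the number of poles congruent to $a$. The poles form two progressions of length $2n$, so all $\pi_a$ lie in an interval of length $2$. Their variance is thus at most $1$, and their mean is $\bar\pi=2n/\ell'+O(n/\ell^2)$.

Arrange the numbers $2i-\pi_a$, for all $a$ and all $i\geq0$, in a sequence $b_0\leq b_1\leq\cdots$. Let $a_j$ be the representative attached to $b_j$, and put $P_j=\prod_{i<j}(u-a_i(a_i-1))$. Then $v_{\ell,a}(P_j^2/D)\geq b_j$ for every $a\in\Z$, so $v_{\ell,a}(P_iP_j/D)\geq(b_i+b_j)/2$. As $b_j=O(n/\ell)$ for $j<h$, Lemma~\ref{rational} applies with $c=0$ and gives
\[
v_\ell(\Delta)\geq\sum_{j<h}b_j-(m-2)h.
\]
If $a$ occurs $h_a$ times among $a_0,\dots,a_{h-1}$, then
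\[
h+\sum_{j<h}b_j=\sum_a\Big(h_a-\frac{\pi_a}2\Big)^2-\frac14\sum_a\pi_a^2\geq\frac{h^2}{\ell'}-h\bar\pi-\frac{\ell'}4.
\]
Consequently
\[
v_\ell(\Delta)\geq\frac{An^2}{\ell-1}-(m-1)h-\frac\ell8-O(n^2/\ell^2).
\]

In both ranges the error terms contribute $o(n^2)$. We conclude by the prime number theorem, which gives $\sum_{\ell\leq n}\frac{\log\ell}{\ell-1}=\log n-\gamma+o(1)$, $\sum_{\ell\leq n}\log\ell\sim n$ and $\sum_{\ell\leq n}\ell\log\ell\sim n^2/2$.
\end{proof}

\subsection{The primes $\ell>n$}

\begin{proposition}\label{largeprimes}
Put $\beta=\frac32\eta^2-3\eta-\frac14$ if $\ee=1$, and $\beta=0$ if $\ee=-1$. Then
\[
\sum_{\ell>n}v_\ell(\Delta)\log\ell\geq-\Big(m\log\mu(q)-\frac{7m}8+\frac12+\beta\Big)n^2+o(n^2).
\]
\end{proposition}

Let $\ell>n$ with $n$ large. The poles and their non-zero differences then have valuation $0$ or $1$. Let $j_0\in[0,\ell)$ be the integer with $x+j_0\equiv0\pmod\ell$. We call an index $k\in[-n,n)$ \emph{near} if $j_0-\ell<k\leq j_0$, and \emph{far} otherwise. By \eqref{feq}, $F(y_k)$ is $\ell$-integral for near $k$, and $v_\ell(F(y_k))\geq1-m$ for all $k$. Write $D=D_0D_1$, where $D_0$ collects the near factors and $D_1$ the far ones. Put $d_\ell=\deg D_1$, so that $d_\ell\geq(2n-\ell)_+$.

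\begin{lemma}\label{near}
Let $P\in\Q[u]$ have $\ell$-integral coefficients. Then $v_\ell(\cL(P/D_0))\geq-1$. Moreover, $\cL(P/D_0)$ is $\ell$-integral if $\ee=-1$ or if $\deg P-\deg D_0<\ell-1$.
\end{lemma}

\begin{proof}
For the polynomial part of $P/D_0$ this follows from \eqref{moments}. Indeed, for $s\geq3$ the moment $f^+_{s,k}$ is $\ell$-integral for all $k<2\ell-1$, because $\ell$ divides $\binom k{s-2}$ when $k-s+2=\ell-1$.

It remains to show that $\sum_{k\text{ near}}P(u_k)F(y_k)/D_0'(u_k)$ is $\ell$-integral. For near indices $k<k'$, the congruence $u_k\equiv u_{k'}$ means $y_k+y_{k'}\equiv1$. Each near index belongs to at most one such pair, and then $v_\ell(u_k-u_{k'})=1$. The two terms of a pair form a divided difference, so it suffices to prove that $F(y_k)\equiv F(y_{k'})\pmod\ell$.

With $e=k'-k$ we have
\[
F(y_k)-\ee^eF(y_{k'})=\sum_{j=0}^{e-1}\ee^jR(y_k+j).
\]
All the $y_k+j$ in this sum are units, and $y_k+j\equiv-(y_k+e-1-j)$. There is therefore no middle term, so $e$ is even. As $R(-z)=-\ee R(z)$, the terms $j$ and $e-1-j$ cancel modulo $\ell$.
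\end{proof}

\begin{lemma}\label{far}
Put $B_\ell=\min\{h-d_\ell,(2h-2n-\ell)_+\}$ if $\ee=1$, and $B_\ell=0$ if $\ee=-1$. Then
\[
v_\ell(\Delta)\geq-md_\ell-(2n-\ell)_+-B_\ell.
\]
\end{lemma}

\begin{proof}
In the rows only, we pass to the basis formed by the $D_1/(u-u_k)$ for far $k$ and the $D_1u^i$ for $i<h-d_\ell$. This multiplies $\Delta$ by $\pm V$, where $V$ is the Vandermonde determinant of the far $u_k$.

The rows of the second kind have entries $\cL(u^{i+j}/D_0)$. By Lemma~\ref{near} they have valuation at least $-1$, and at most $B_\ell$ of these rows fail to be $\ell$-integral.

Let $k$ be far. Writing $u^j=u_k^j+(u^j-u_k^j)$, we see that its row is $\theta_k\,(u_k^j)_{j<h}$ plus a row of valuation at least $-1$, where
\[
\theta_k=\cL\Big(\frac1{(u-u_k)D_0}\Big)=\frac{-1}{D_0(u_k)}\left(F(y_k)+\cL\Big(\frac{D_0(u)-D_0(u_k)}{(u-u_k)D_0(u)}\Big)\right).
\]
Thus $v_\ell(\theta_k)\geq1-m-\nu_k$, with $\nu_k=v_\ell(D_0(u_k))$. There is at most one near $k'$ with $y_k+y_{k'}\equiv1$, and there are $(2n-\ell)_+$ pairs of congruent indices in $[-n,n)$. Hence $\sum_k\nu_k\leq d_\ell+(2n-\ell)_+$. Since $2n<2\ell$, we also have $v_\ell(D'(u_k))\leq3$.

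We expand the determinant by multilinearity. In a given term, let $I$ be the set of far $k$ for which the row $\theta_k(u_k^j)_j$ is chosen. These rows contribute the Vandermonde factor $V_I$ of the $u_k$ with $k\in I$, and $v_\ell(V/V_I)\leq3(d_\ell-|I|)$. After division by $V$, the term has valuation at least
\[
-\sum_{k\in I}(m-1+\nu_k)-4(d_\ell-|I|)-B_\ell.
\]
The lemma follows since $4\leq m-1$.
\end{proof}

\begin{proof}[{\bf Proof of Proposition~\ref{largeprimes}}]
We have $q(x+j_0)=i\ell$ for some $i\in(0,q)$ prime to $p$. The value of $i$ is determined by the class of $\ell$ in $(\Z/q\Z)^\times$, and this correspondence is bijective. Moreover
\[
d_\ell=\big(n-i\ell/q\big)_++\big(n-(q-i)\ell/q\big)_++O(1),
\]
and $d_\ell=0$ for $\ell>qn$. By the prime number theorem in arithmetic progressions,
\[
\frac1{n^2}\sum_{\ell>n}d_\ell\log\ell\longrightarrow\frac1{q-q/p}\sum_{\substack{0<i<q\\p\nmid i}}\frac qi\Big(1-\frac iq\Big)^2=\frac{pH_q-H_{q/p}}{p-1}-\frac32.
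\]
Using $0<\log N+\gamma+\frac1{2N}-H_N<\frac1{12N^2}$, we bound this limit by
\[
\log\mu(q)+\gamma+\frac{p^2}{12(p-1)q^2}-\frac32\leq\log\mu(q)+\gamma+\frac1{24}-\frac32\leq\log\mu(q)-\frac78.
\]
The terms $(2n-\ell)_+$ in Lemma~\ref{far} contribute $n^2/2+o(n^2)$.

If $\ee=1$, then $\eta\geq3$, and up to $o(n^2)$ the terms $B_\ell$ contribute at most
\[
n^2\int_1^\infty\min\big\{\eta-(2-\xi)_+,\ (2\eta-2-\xi)_+\big\}\,d\xi.
\]
Without the term $(2-\xi)_+$, this integral equals $\frac32\eta^2-3\eta$. That term lowers the integrand by at least $3-2\xi$ on $[1,\frac32]$, so the integral is at most $\beta$.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{proofmain}

We prove a statement which allows any numerator.

\begin{theorem}\label{general}
Let $m\geq5$, put $\ee=(-1)^m$, and let $x\in\Q$ have denominator $q=p^r\geq3$. If $g(m)<2\log\mu(q)$, then $1$ and the numbers $Z_s^\ee(x)$, $s\in S_m$, are linearly independent over $\Q$.
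\end{theorem}

\begin{proof}
By \eqref{shift} we may assume that $0<x<1$. A linear relation gives \eqref{hyp}, and hence the non-zero rational numbers $\Delta$ of Section~\ref{estimates}. We insert Propositions~\ref{arch}, \ref{smallprimes} and \ref{largeprimes} in the identity $\log|\Delta|=\sum_\ell v_\ell(\Delta)\log\ell$. The terms $An^2\log n$ cancel, and letting $n\to\infty$ we obtain
\[
m\log\mu(q)\leq\alpha+\beta+\gamma A+(m-1)\eta-\frac{7m}8+\frac9{16}.
\]
With $\eta=m/2$, the right-hand side equals $\frac m2g(m)$. This contradicts the hypothesis.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{main}}]
We have $\omega(1/q)=1/q$. If $q\neq2,4$, we also have $\omega(1/q+1/2)=1/q$. Then \eqref{link} gives
\begin{equation}\label{values}
\zeta_p\big(s,\tfrac1q\big)=q^{1-s}Z_s^+\big(\tfrac1q\big),\qquad\zeta_p\big(s,\tfrac1q+\tfrac12\big)-\zeta_p\big(s,\tfrac1q\big)=-2^sq^{1-s}Z_s^-\big(\tfrac2q\big).
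\end{equation}
We apply Theorem~\ref{general} with $x=1/q$ for (i) and $x=2/q$ for (ii).
\end{proof}

\begin{proof}[{\bf Proof of Corollary~\ref{small}}]
For $q=3,4,5,7$, the values of $2\log\mu(q)$ exceed $3.29$, $4.15$, $4.02$, $4.54$ respectively. For $q\geq8$ they exceed $2\log8>4.15$. Since $g(6)=3.993\ldots$, we obtain (i). Its last assertion holds because $\zeta_2(s)=\frac12\zeta_2(s,1/4)$ for odd $s$.

Since $g(5)=3.102\ldots$, Theorem~\ref{general} applies to $m=5$ and every denominator at least $3$. The denominator of $2/q$ is at least $3$ when $q\neq2,4$, so (ii) follows from \eqref{values}.
\end{proof}

\section{Proof of Theorem~\ref{count}}\label{exceptions}

Let $x_1,\dots,x_\kappa\in(0,1)$ be distinct points at which linear dependence occurs, the denominator of $x_i$ being a power of the prime $p_i$. Suppose for a contradiction that
\begin{equation}\label{kappa}
\kappa>(1000m/M)^{M+1}.
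\end{equation}
For each $i$, choose a non-trivial $\Z$-linear combination $F_i$ of the $Z_s^\ee$, $(s,\ee)\in\cS$, with $F_i(x_i)\in\Z$. Let $E_i$ be the same combination of the $E_s^\ee$, and define
\begin{equation}\label{gi}
G_i(w)=\sum_{k\geq0}\varphi_{F_i}\Big(\frac{t^k}{x_i-t}\Big)\frac{w^k}{k!}=e^{x_iw}\Big(F_i(x_i)-\int_0^we^{-x_iv}E_i(v)\,dv\Big)\in\Q[[w]].
\end{equation}
The two expressions agree because both solve $G'=x_iG-E_i$ with $G(0)=F_i(x_i)$. We also expand these series in the variable $\xi=e^w-1$, and we write $[\xi^a]$ and $[w^a]$ for coefficients.

We shall study the $N=\kappa K$ functions
\begin{equation}\label{family}
e^{kw}G_i(w)\qquad(1\leq i\leq\kappa,\ 0\leq k<K)
\end{equation}
as $K\to\infty$. Implicit constants may depend on all the data except $K$.

\subsection{A non-zero determinant}

We use Shidlovskii's lemma \cite[Chapter~3]{Sh} in the following form. Let $Y_1,\dots,Y_\nu$ be holomorphic at $0$ and linearly independent over $\C(\xi)$, and suppose that they form a solution of a first-order linear differential system over $\C(\xi)$. Then every non-trivial combination of the $Y_j$ with polynomial coefficients of degree at most $K$ vanishes at $0$ to order at most $\nu K+O(1)$.

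\begin{lemma}\label{orders}
The functions \eqref{family} are linearly independent over $\C$. The orders of vanishing $a_1<\dots<a_N$ at $0$ of the non-zero elements of their span satisfy $a_j\leq j+mK+O(1)$.
\end{lemma}

\begin{proof}
As functions of $\xi$, the $\kappa+m$ functions $G_1,\dots,G_\kappa,1,w,\dots,w^{m-1}$ satisfy such a system. We check that they are linearly independent over $\C(\xi)$.

Suppose that $\sum_iP_i(e^w)G_i(w)+P_0(e^w,w)=0$ for some polynomials $P_i$. Analytic continuation around a non-zero point $w_0\in\pi\sqrt{-1}\,\Z$ gives
\[
\sum_iP_i(e^w)\,e^{x_i(w-w_0)}\Res_{w_0}E_i=0.
\]
The $x_i$ are distinct modulo $\Z$, so each term vanishes. Every $E_i$ has a pole, since it is of the form $C^+(w)/(1-e^{-w})+C^-(w)/(1+e^{-w})$ with polynomials $C^\pm$ not both zero. Hence $P_i=0$ for $i\geq1$, and then $P_0=0$.

Shidlovskii's lemma now gives $a_N\leq N+mK+O(1)$, and we have $a_j\leq a_N-(N-j)$.
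\end{proof}

Let $\Omega$ be the determinant of the coefficients $[w^{a_j}]$ of the functions \eqref{family}. It equals the transition determinant from a basis of their span with leading terms $w^{a_1},\dots,w^{a_N}$, so $\Omega\neq0$. Since $\xi=w+O(w^2)$, the coefficients $[\xi^{a_j}]$ have the same determinant. Put $\Sigma=\sum_ja_j$. Lemma~\ref{orders} gives
\begin{equation}\label{Sigma}
a_N\leq\sigma N+O(1)\quad\text{with }\sigma=1+\frac m\kappa,\qquad\Sigma\leq\Big(\frac12+\frac m\kappa\Big)N^2+O(N).
\end{equation}

\subsection{Denominators}

The main term of the next bound does not depend on the denominators of the $x_i$. This is where the relations are used.

\begin{lemma}\label{lower}
We have $\log|\Omega|\geq-(2+\log m)\Sigma+o(N^2)$.
\end{lemma}

\begin{proof}
For any $\ell$, let $L\geq1$ be minimal with $\ell^{L+1}>a$. Then $v_{\ell,b}\big(\binom ta\big)\geq0$ for all $b\in\Z$. By Lemma~\ref{poly}, the numbers $\varphi_{F_i}\big(t^k\binom ta\big)$ have valuation at least $-O(\log(a+2))$, uniformly in $k$ and $\ell$. For $\ell=p_i$ the same bound follows for
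\[
[\xi^a]G_i=\varphi_{F_i}\left(\binom ta\frac1{x_i-t}\right)=\sum_{k\geq0}x_i^{-k-1}\varphi_{F_i}\left(t^k\binom ta\right).
\]
For $\ell\neq p_i$ we have $(1+\xi)^{\pm x_i}\in\Z_\ell[[\xi]]$, and \eqref{gi} reads
\[
G_i=(1+\xi)^{x_i}\Big(F_i(x_i)-\int_0^\xi(1+\xi)^{-x_i-1}E_i\,d\xi\Big).
\]
Since $[\xi^a]E_i=\varphi_{F_i}\big(\binom ta\big)$, we again get $v_\ell([\xi^a]G_i)\geq-O(\log(a+2))$.

Suppose in addition that $\ell>\max(m,\sqrt a)$. The series $(s-1)!\,E_s^\pm$ is $(1+\xi)\log^{s-1}(1+\xi)$ divided by $\xi$ or by $2+\xi$. Its coefficients of index less than $a$ thus have valuation at least $-\min\{m-1,\lfloor a/\ell\rfloor\}$. The integration loses at most one more factor $\ell$, and none if $\ell>a$.

Hence, for a suitable constant $c$, the integer
\[
\delta_a=\prod_{\ell\leq\sqrt a+c}\ell^{\lceil c\log(a+2)\rceil}\prod_{\ell\leq a}\ell^{1+\min\{m-1,\lfloor a/\ell\rfloor\}}
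\]
is a common denominator of the coefficients of index at most $a$ of all the $(1+\xi)^kG_i$. By the prime number theorem, $\log\delta_a=(1+H_{m-1})a+o(a)$. We conclude because $\Omega\prod_j\delta_{a_j}$ is a non-zero integer and $H_{m-1}\leq1+\log m$.
\end{proof}

\subsection{Archimedean absolute value}

\begin{lemma}\label{upper}
Put $\Theta=\log(\kappa/M)>0$. Then
\[
\log|\Omega|\leq-\Sigma\log M+\Big(1+\sigma+\frac{\sigma^2M}\Theta-\frac\Theta{2(M+1)}\Big)N^2+o(N^2).
\]
\end{lemma}

\begin{proof}
The functions $E_s^\ee$, $(s,\ee)\in\cS$, span a complex vector space of dimension $M$. Their poles are simple and lie among the non-zero points of $\pi\sqrt{-1}\,\Z$, which we order by increasing modulus. Choose a basis $E^{(1)},\dots,E^{(M)}$ such that $E^{(\nu)}$ is regular at the first $\nu-1$ of these points. The $\nu$-th point has modulus greater than $\nu$, so $[w^a]E^{(\nu)}=O(\nu^{-a})$.

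We have
\[
e^{kw}E_s^\ee(w)=\ee^kE_s^\ee(w)+\frac{w^{s-1}}{(s-1)!}\sum_{j=1}^k\ee^{k-j}e^{jw}.
\]
With $y=x_i+k<K$, formula \eqref{gi} therefore gives
\[
e^{kw}G_i(w)=T_{i,k}(w)+\sum_{\nu=1}^M\lambda_{i,k,\nu}\int_0^we^{y(w-v)}E^{(\nu)}(v)\,dv,
\]
where $\lambda_{i,k,\nu}=O(1)$ and $T_{i,k}$ is entire with $|T_{i,k}(w)|\ll K(1+|w|)^me^{K|w|}$. Cauchy's estimate on $|w|=\kappa$ yields
\[
[w^a]T_{i,k}\ll Ke^NM^{-a}e^{-\Theta a}.
\]
The coefficient of $w^a$ in the $\nu$-th integral is $\sum_{j<a}(y/K)^jB_{\nu,j}(a)$, where
\[
B_{\nu,j}(a)=K^j\frac{(a-j-1)!}{a!}[w^{a-j-1}]E^{(\nu)}\ll\nu^{-a}\frac{(KM)^j}{j!}\leq\nu^{-a}e^Ne^{-\Theta j}.
\]
Set $B_{\nu,j}(a)=0$ for $j\geq a$. Set also $B_{0,j}(a)=Ke^NM^{-a}e^{-\Theta j}$ if $j=a$, and $B_{0,j}(a)=0$ otherwise.

The matrix defining $\Omega$ is then the product of a matrix with bounded entries and the matrix $(B_{\nu,j}(a))$. The inner index $(\nu,j)$ runs over $0\leq\nu\leq M$ and $0\leq j\leq a_N$. With $l_0=0$ and $l_\nu=\log(M/\nu)$ for $\nu\geq1$, we have
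\[
B_{\nu,j}(a)\ll Ke^NM^{-a}\exp(a_Nl_\nu-\Theta j)\qquad(a\leq a_N).
\]

We apply the Cauchy--Binet formula and expand all minors. This gives $e^{O(N\log N)}$ terms, each involving $N$ distinct pairs $(\nu,j)$. If $\theta_\nu N$ of these pairs have first entry $\nu$, their second entries add up to at least $\theta_\nu N(\theta_\nu N-1)/2$. Therefore
\[
\log|\Omega|\leq N^2-\Sigma\log M+N^2\max_{\theta_0+\dots+\theta_M=1}\ \sum_{\nu=0}^M\Big(\sigma l_\nu\theta_\nu-\frac\Theta2\theta_\nu^2\Big)+o(N^2).
\]
Write $\theta_\nu=\frac1{M+1}+\theta'_\nu$ with $\sum\theta'_\nu=0$ and complete the squares. The maximum is at most
\[
\frac{\sigma\sum l_\nu}{M+1}-\frac\Theta{2(M+1)}+\frac{\sigma^2\sum l_\nu^2}{2\Theta}.
\]
Finally, comparison with integrals gives $\sum l_\nu\leq M$ and $\sum l_\nu^2\leq2M$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[{\bf Proof of Theorem~\ref{count}}]
Put $Y=\log(m/M)$, so that $Y\geq-\log2$. We combine Lemmas~\ref{lower} and \ref{upper} with \eqref{Sigma} and let $K\to\infty$. This gives
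\begin{equation}\label{final}
\frac\Theta{2(M+1)}\leq1+\sigma+\frac{\sigma^2M}\Theta+(2+Y)\Big(\frac12+\frac m\kappa\Big).
\end{equation}
By \eqref{kappa} we have $\kappa>(1000m/M)^2\,500^{M-1}\geq10^6m^2/M$, so $m/\kappa<10^{-6}e^{-Y}$. Hence $\sigma<1.01$ and $(2+Y)m/\kappa<0.01$. Since $\log M<0.3(M+1)$, \eqref{kappa} also gives
\[
\frac\Theta{M+1}>\log1000+Y-0.3>6.6+Y>5.9.
\]
In particular $\sigma^2M/\Theta<0.18$. The left-hand side of \eqref{final} is thus greater than $3.3+Y/2$, while the right-hand side is less than $3.2+Y/2$. This contradiction proves the theorem.
\end{proof}

\begin{proof}[{\bf Proof of Corollary~\ref{almost}}]
For (i), we use \eqref{values}. The family has $M=\lfloor(m-1)/2\rfloor$ members, of weight at most $m-1\leq3M$. Distinct $q$ give distinct points $1/q$ or $2/q$. By Theorem~\ref{count}, at most $3000^{M+1}\leq3000^{(m+1)/2}$ of them are exceptional. For the second assertion it suffices to treat the largest even and the largest odd $m\leq\frac19\log X$, and to note that $\log3000<9$.

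For (ii), put $m=\lfloor X^\delta\rfloor$ and apply Theorem~\ref{count} to each of the at most $m^M$ sets of $M$ weights. There are $O_M(m^{2M+1})=O_M(X^{1-\delta})$ exceptional primes in total.
\end{proof}

\end{document}
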